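\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\fpo}{f_{\rm PO}}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Retention of an Interacting Polariton Condensate during Conversion into Light at Arbitrary Particle Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing the interactions of a Bose gas over a finite time changes the occupations of its natural orbitals. This change decides whether an interacting dark-state-polariton condensate survives conversion into cavity photons. It has been calculated for that process only in perturbation theory at fixed particle number and numerically for at most five particles. We bound it at finite interaction strength in the two-dimensional dark-manifold model, with no orbital truncation. For bounded collective coupling $\kappa$ and ramp duration, the condensate fraction of a condensed gas of $N$ polaritons changes by at most a constant times $\kappa^2\cV\coth(\hbar\Omega_D/2k_BT)/N$, where $\cV$ is the variance of the switch-off time and $\Omega_D$ is the trap frequency. Short monotone ramps attain this order and always raise the fraction. In a partially condensed gas, the shift acquired during preparation exceeds the conversion-induced change by a factor of at least order $\ln N$. An $8\%$ overshoot of the interaction cancels the leading change for every particle number, temperature, and coupling. At fixed microscopic coupling and temperature, where $\kappa$ grows in proportion to $N$, the whole occupation spectrum is retained by monotone ramps that are short compared with $N^{-1/4}$ trap periods.
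\end{abstract}
\maketitle

\section{Introduction}

A gas that has equilibrated with interactions is set in motion when they are removed~\cite{Polkovnikov}. If the removal is instantaneous, the one-body density matrix has no time to change, and later free evolution only rotates its eigenvectors. Any real switch-off takes time, during which particles scatter into and out of the condensate. The final condensate fraction then depends on the two-body correlations of the initial state and on the shape of the ramp.

This dependence matters for condensates of light, which acquire their equilibrium and their interactions from a material medium~\cite{Klaers,Carusotto}. Dark-state polaritons make the material component adjustable~\cite{FL2000} and can themselves condense~\cite{FOU2008}. De Moraes Neto, de Ponte, de Almeida, and Moussa recently proposed converting such a condensate into cavity photons by withdrawing its atomic part~\cite{Source}. They showed that, at fixed particle number $N$, the conversion changes the condensate fraction only at second order in the interaction. Calculations for $N=2$--$5$ in six orbitals found this change to be far smaller than the shift produced during preparation. As those authors point out, the second-order coefficient could grow with $N$, especially at fixed microscopic coupling, and finite-strength results at larger $N$ were left open.

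The theory of atomic gases gives partial guidance. In Bogoliubov theory, a quench to weaker repulsion increases the condensate fraction~\cite{Natu}. Gibbs states of mean-field Bose gases have been analyzed rigorously in traps and on the torus~\cite{DS,DNN}. The closest dynamical result is that of Caporaletti, Deuchert, and Schlein~\cite{CDS}, who follow a three-dimensional thermal gas after release from its trap. Their best error for the normalized one-body density matrix is of order $(T_c/N)^{1/2}$, with $T_c$ the critical temperature in trap units. An error of this form is too large to resolve the preparation shift considered here. For a collective coupling that diverges with $N$, Dimonte and Giacomelli proved persistence of condensation in three dimensions, with errors that grow at least exponentially in the product of coupling and time~\cite{DG}.

Here we estimate the natural occupations directly, without approximating the orbitals. The Hartree potential moves the orbitals but leaves their occupations unchanged, so only fluctuations about it contribute~\cite{Kronke}. Combining this fact with the stationarity of the prepared state gives a nonperturbative bound that decreases with $N$. We show that its order is optimal, determine the sign of the effect, and find a ramp that cancels it to leading order. A separate energy argument covers fixed microscopic coupling.

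\section{Dark-state polaritons and the conversion ramp}

We use the projected model of Ref.~\cite{Source}. A polariton with matter fraction $f_m$ moves in a two-dimensional harmonic trap of frequency $\Omega_D\propto1-f_m$. Its oscillator length is independent of $f_m$, and its Gaussian repulsion is proportional to $f_m^2$. In oscillator units, with the scaled time $u=\int_0^t\Omega_D\,dt'$, the Hamiltonian of $N\ge2$ bosons is
\begin{align}
H(u)&=A+g(u)W,\qquad A=\sum_i h_i,\notag\\
W&=\frac{\kappa}{N}\sum_{i<j}v(\bm r_i-\bm r_j),\label{eq:H}
\end{align}
where $h=(p^2+r^2)/2-1$ and $v(\bm r)=e^{-r^2/2s^2}$. All orbitals are retained. The collective coupling $\kappa>0$ is related to the parameter $\lambda$ of Ref.~\cite{Source} by $\kappa=\lambda(1+s^{-2})N/(N-1)$. Fixed microscopic coupling means fixed $q=\kappa/N$.

The envelope $g\propto f_m^2/(1-f_m)$ is nonnegative and Lipschitz continuous, with $g(0)=1$ and $g(\tau)=0$. At $u=\tau$ the polaritons are photons, and their occupations no longer change. The ramp enters through
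\begin{equation}
\bar u=\int_0^\tau\! g\,du,\quad
\cV=2\int_0^\tau\! du\,g(u)\int_0^u\! du'\,[1-g(u')].\label{eq:V}
\end{equation}
We write $\cV_+$ for the second integral with $|1-g|$ in place of $1-g$. For a monotone ramp, $-g'(u)\,du$ is a probability distribution of switch-off times. Its mean is $\bar u$, and its variance is $\cV=\cV_+\le\tau^2/4$.

Unless stated otherwise, the prepared state is the canonical Gibbs state $\rho\propto e^{-xH(0)}$, with $x=\hbar\Omega_D(0)/k_BT$. We abbreviate $\nu=\coth(x/2)$. The one-body density matrix $\gamma$ is normalized to unit trace and has eigenvalues $\gamma_0\ge\gamma_1\ge\cdots$. The condensate fraction is $\fpo=\gamma_0$~\cite{PO}, and $\Delta$ denotes output minus input. The initial gap $\delta=\gamma_0-\gamma_1$ is positive by the Perron--Frobenius theorem, because the Gibbs state has a strictly positive position-space kernel.

\section{Fluctuations and condensate occupation of the prepared gas}

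For a bounded one-body operator $O$, let $M(O)=N^{-1}\sum_iO_i$ be its average over the particles. The largest fluctuation of such an average is
\begin{equation}
\eta=\sup_{\|O\|\le1}\sigma\bigl(M(O)\bigr),\quad
\sigma(X)^2=\av{X^\dagger X}-|\av X|^2 .
\end{equation}
Every state has $\eta\le1$. The Gibbs state satisfies a much stronger bound. Fix any $\kappa_*>0$. Then, for all $N\ge2$, all $x>0$, and all $\kappa\le\kappa_*$,
\begin{equation}
\eta^2\le C\,\frac{\nu}{N}\label{eq:eta}
\end{equation}
(Appendix~\ref{app:gibbs}). The factor $\nu$ reflects the thermal occupation of the lowest excited orbitals.

To describe a condensed gas, fix also $0<f_*<1$. By the \emph{condensed regime} we mean
\begin{equation}
\kappa\le\kappa_*,\qquad Nx^2\ge\frac{\zeta(2)}{1-f_*},\qquad N\ge N_{\min}.\label{eq:regime}
\end{equation}
The second condition says that the leading-order ideal-gas fraction $1-\zeta(2)/(Nx^2)$ is at least $f_*$. The threshold $N_{\min}$ and the positive constants $c$ and $C$ depend only on $s$, $\kappa_*$, and $f_*$. In this regime $\delta\ge f_*/4$.

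The shift caused by the interacting preparation sets the scale against which the conversion should be judged. Let $N\to\infty$ with $\kappa$ tending to a positive limit and $1-\zeta(2)/(Nx^2)\to f\in(0,1)$. Appendix~\ref{app:shift} shows that
\begin{equation}
f_{\rm PO,in}-f_{\rm PO,free}=-[\mu+o(1)]\,\frac{\ln(1/x)}{Nx}.\label{eq:shift}
\end{equation}
Here $f_{\rm PO,free}$ is the canonical ideal-gas value at the same $N$ and $x$. The number $\mu>0$ is the eigenvalue in the Hartree equation $[h+\kappa f\,v*\varphi^2]\varphi=\mu\varphi$, with $\varphi$ positive and normalized. The mechanism is familiar from Hartree--Fock theory~\cite{GPS}: repulsion raises the condensate level toward the thermal cloud. The appendix controls the correlation corrections at any coupling strength.

\section{Coherent transfer at finite interaction strength}

The basic retention estimate requires only that the prepared state be stationary. For every state that commutes with $H(0)$ and has $\delta>0$, and for every $N$, $\kappa$, and ramp,
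\begin{equation}
|\Delta\fpo|\le\frac{6\,\kappa^2\eta^2\,\cV_+}{\delta}\,e^{12\kappa\bar u}\label{eq:general}
\end{equation}
(Appendix~\ref{app:dyn}). Since $\eta\le1$, the coefficient of $\kappa^2$ cannot grow with $N$ at fixed $\delta$. This holds even if the reservoir fails to connect all many-body sectors and leaves a nonthermal stationary state. For the trajectory of Ref.~\cite{Source}, $\tau\simeq0.25$ and $\bar u<0.06$, so the exponential is below $1.21$ at $N=200$, $\lambda=0.1$, and $s=0.8$.

Inserting Eq.~\eqref{eq:eta} gives our main estimate. Throughout the condensed regime,
\begin{equation}
|\Delta\fpo|\le C\,\kappa^2\,\cV_+\,e^{12\kappa\bar u}\,\frac{\coth(x/2)}{N}.\label{eq:main}
\end{equation}
At fixed temperature, the \emph{number} of particles gained or lost by the condensate stays bounded as $N\to\infty$. At fixed condensate fraction, $\Delta\fpo$ is at most of order $N^{-1/2}$. In the limit of Eq.~\eqref{eq:shift}, every fixed ramp therefore obeys
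\begin{equation}
\frac{|f_{\rm PO,out}-f_{\rm PO,in}|}{|f_{\rm PO,in}-f_{\rm PO,free}|}=O\!\left(\frac1{\ln N}\right).\label{eq:ratio}
\end{equation}
The photons inherit the preparation shift with vanishing relative error, and neither weak coupling nor a fast ramp is needed for this.

\subsection{Short ramps and compensation}

For short ramps the change can be found exactly. Keep the shape of $g$ as a function of $u/\tau$ fixed and let $\tau\to0$. For every $N\ge2$, $x>0$, and $\kappa>0$,
\begin{equation}
\Delta\fpo=\tfrac12\Lambda\,\cV+O(\tau^4),\qquad\Lambda>0\label{eq:short}
\end{equation}
(Appendix~\ref{app:short}). The coefficient $\Lambda$, given in Eq.~\eqref{eq:Lambda}, depends on the prepared state but not on the ramp. The remainder may depend on $N$, $x$, and $\kappa$. A sufficiently fast monotone conversion thus always increases the condensate fraction. In the condensed regime,
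\begin{equation}
c\,\kappa^2\,\frac{\coth(x/2)}{N}\le\Lambda\le C\,\kappa^2\,\frac{\coth(x/2)}{N}.\label{eq:twosided}
\end{equation}
The lower bound comes from the thermal motion of the center of mass, which no pair interaction can suppress~\cite{Dobson}. It shows that the prefactor in Eq.~\eqref{eq:main} has the optimal dependence on particle number, temperature, coupling, and switch-off variance.

The six-orbital results of Ref.~\cite{Source} show the same behavior. At $\lambda=0.30$, the changes tabulated there for $N=2,3,4,5$ are all positive. Multiplied by $N-1$, they are $7.7$, $8.5$, $9.3$, and $10.1$ parts per million, with the temperature rising along the sequence.

Because the ramp enters Eq.~\eqref{eq:short} through one number, a single waveform compensates all prepared Gibbs states. The family
\begin{equation}
g(u)=\Bigl(1-\frac u\tau\Bigr)\Bigl(1+\frac{\alpha u}\tau\Bigr),\qquad
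\cV=\frac{3-\alpha^2}{36}\,\tau^2,
\end{equation}
has $\cV=0$ at $\alpha=\sqrt3$. This envelope peaks at $1.08$, which corresponds to briefly raising a small matter fraction by about $4\%$ of its value. It reduces $\Delta\fpo$ from order $\tau^2$ to order $\tau^4$ without any knowledge of $N$, $x$, or $\kappa$. For a given state and sufficiently small $\tau$, the change has opposite signs at $\alpha=1$ and $\alpha=2$. Some intermediate ramp therefore preserves the condensate fraction exactly.

\section{Retention at fixed microscopic coupling}

If particles are added at fixed $q$, the collective coupling $\kappa=qN$ diverges. Equation~\eqref{eq:general} is then useful only for durations of order $1/N$. That restriction ignores the stiffness of a dense repulsive gas. Inside the cloud the repulsion nearly cancels the trap, and deviations from this cancellation cost energy.

Appendix~\ref{app:strong} turns this observation into a bound with no exponential factor. For every $N\ge2$, $x>0$, $\kappa\ge1$, and every monotone ramp,
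\begin{align}
\sum_{j\ge0}|\Delta\gamma_j|&\le C_s\,\epsilon^{3/4}\kappa^{1/4}\,\tau,\label{eq:strong}\\
\epsilon&=1+q+\frac{\sqrt\kappa}{Nx^2}+\frac1{Nx^3},\label{eq:eps}
\end{align}
where $C_s$ depends only on the interaction range. At fixed microscopic coupling and temperature, $\epsilon$ is bounded. The entire natural-occupation spectrum is then retained as $N\to\infty$ whenever
\begin{equation}
\tau\ll N^{-1/4}.
\end{equation}
Such a conversion can be far from sudden. The Thomas--Fermi chemical potential is of order $N^{1/2}$, so the ramp may last for many inverse chemical potentials and imprint large mean-field phases on the orbitals.

\section{Discussion and outlook}

The few-body retention found in Ref.~\cite{Source} extends to arbitrary particle number and finite interaction strength. At fixed collective coupling it improves as the gas grows, at the rate given by Eq.~\eqref{eq:main}. The photon condensate keeps the depletion of the interacting gas, and the small additional change has a definite sign for short monotone ramps and can be removed by shaping the control field.

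These results concern loss-free evolution in the dark manifold. They do not address bright-state leakage or the kinetics of preparation. The constants in Eq.~\eqref{eq:general} are explicit, whereas those in Eqs.~\eqref{eq:eta}, \eqref{eq:main}, and~\eqref{eq:twosided} come partly from compactness arguments and have not been evaluated.

At fixed microscopic coupling, Eq.~\eqref{eq:strong} preserves whatever occupations the prepared gas has. It does not itself establish that this gas is condensed, and we do not know whether the exponent $1/4$ is optimal. Retention for a duration independent of $N$ remains open in that regime. A proof would probably have to use the rapid oscillation of the density fluctuations, which our energy estimate discards.

\section*{Data and code availability}
All results are analytical. No data or code were generated.

\appendix

\section{Fluctuations of the interacting Gibbs state}
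\label{app:gibbs}

We compare $\rho$ with an ideal gas in a self-consistent potential. Completing the square in a positive-definite interaction and controlling the relative entropy are established methods for mean-field bosons~\cite{Seiringer,LNR,DNN}. Here they are applied at fixed $N$, uniformly in temperature. Throughout this appendix, $X=\sum_iO_i$ with $O=O^\dagger$ and $\|O\|\le1$.

\subsection{Canonical ideal gas}

Consider a canonical ideal gas with one-body weights $z_0=1>z_1\ge z_2\ge\cdots$, and put $\bar n_l=z_l/(1-z_l)$ for $l\ge1$. The partition function $Z_N$ is nondecreasing in $N$, and for $j\ne l$,
\[
\Pr(n_j\ge m,\,n_l\ge m')=z_j^mz_l^{m'}Z_{N-m-m'}/Z_N .
\]
The same expression with $j=l$ equals $\Pr(n_l\ge m+m')$. Summing over $m$ and $m'$ gives, for $l\ge1$ and $j\ne l$,
\begin{gather}
\av{n_l}\le\bar n_l,\qquad\av{n_jn_l}\le\bar n_l\av{n_j},\notag\\
\av{n_l^2}\le(1+2\bar n_l)\av{n_l}.\label{eq:moments}
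\end{gather}
S\"ut\H{o} proved that $\Cov(n_j,n_l)\le0$ for $j\ne l$ in any canonical ideal Bose gas~\cite{Suto}. Since also $\sum_j\Cov(n_j,n_l)=0$,
\begin{equation}
\Var\sum_jo_jn_j=\sum_{j<l}|\Cov(n_j,n_l)|(o_j-o_l)^2 .\label{eq:diag}
\end{equation}
For $o_j=O_{jj}$ this is at most $4\sum_{l\ge1}\Var n_l\le4N(1+2\bar n_1)$. The off-diagonal part of $X$ adds $\sum_{j\ne l}|O_{jl}|^2\av{n_j(n_l+1)}\le N(1+2\bar n_1)$. Hence
\begin{equation}
\Var X\le5N(1+2\bar n_1).\label{eq:idealvar}
\end{equation}

\subsection{Self-consistent reference state}

Let $0\le V\le\kappa_*$, and let $e_0<e_1\le\cdots$ be the levels of $h+V$. The resolvent of $h$ is compact, so weak-$*$ convergence of $V$ implies norm-resolvent convergence of $h+V$. The set of such potentials is weak-$*$ compact, and each has a simple, positive ground state $\phi_V$. Thus $e_1-e_0\ge d$ for a uniform $d\in(0,1]$, and the $\phi_V$ form a compact set in $L^2$. It follows that $e_l-e_0\ge c(e_l+1)$ for $l\ge1$.

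Set $y=\min(x,1)$, so that $1/y\le\nu$. Let $\rho_V$ be the canonical ideal-gas state of $h+V$ at inverse temperature $y$, with expectations $\av\cdot_V$ and normalized density $\varrho_V$. The map $V\mapsto\kappa v*\varrho_V$ is continuous on the convex set $\{0\le V\le\kappa,\ |\nabla V|\le\kappa/s\}$, which is compact under locally uniform convergence, and maps this set into itself. By the Schauder--Tychonoff theorem we may choose $V=\kappa v*\varrho_V$.

Define $\psi(t)=\ln\av{e^{t(X-\av X_V)}}_V$. Then $\psi''(t)$ is the variance of $X$ in the canonical ideal gas with one-body weight $e^{tO/2}e^{-y(h+V)}e^{tO/2}$. The logarithms of these weights differ from the untilted ones by at most $|t|$. For $|t|\le yd/4$, Eq.~\eqref{eq:idealvar} therefore gives
\[
\psi''\le5N\coth(yd/4)\le B,\qquad B=25N/(yd).
\]
For larger $|t|$ we use $\psi\le2N|t|$. In both cases $\psi(t)\le Bt^2/2$. Averaging $e^{\psi(t)}$ over a centered Gaussian $t$ of variance $1/(2B)$ yields
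\begin{equation}
\bigl\langle e^{(X-\av X_V)^2/4B}\bigr\rangle_V\le\sqrt2 .\label{eq:subgauss}
\end{equation}

\subsection{Relative entropy}

Write $v(\bm r)=\mathbb E\,\chi_k(\bm r)$, where $\chi_k=e^{i\bm k\cdot\bm r}$ and $\mathbb E$ averages over a centered Gaussian $\bm k$. Then
\begin{equation}
W=\frac{\kappa N}2\,\mathbb E\,M(\chi_k)M(\chi_{-k})-\frac\kappa2 .\label{eq:Fourier}
\end{equation}
Self-consistency gives $H(0)=H_V+Q+\text{const}$, where $H_V=\sum_i(h+V-e_0)_i\ge0$ and
\[
Q=\frac{\kappa N}2\,\mathbb E\,\bigl|M(\chi_k)-\av{M(\chi_k)}_V\bigr|^2\ge0 .
\]
Applying $\psi''(0)\le B$ to the real and imaginary parts of $\chi_k$ shows that $\av Q_V\le\kappa B/N$.

Let $\mathcal S=\tr\rho(\ln\rho-\ln\rho_V)$. For $x\le1$, the Gibbs variational principle with trial state $\rho_V$ gives $\mathcal S\le x\av Q_V\le25\kappa/d$. For $x>1$, let $S\ge0$ be the entropy of $\rho$ and $Z_V=\tr e^{-H_V}$. The same principle gives
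\begin{align*}
\mathcal S&\le\av{H_V+Q}-S/x+\ln Z_V\\
&\le\av{H_V+Q}_V+\ln Z_V\le C.
\end{align*}
The last step uses $\av{n_l}_V\le\bar n_l$, $Z_V\le\prod_{l\ge1}(1+\bar n_l)$, and $e_l-e_0\ge c(e_l+1)$.

For bounded self-adjoint $F$, the variational principle and the Golden--Thompson inequality imply
\begin{equation}
\av F\le\mathcal S+\ln\av{e^F}_V .\label{eq:entropy}
\end{equation}
With Eq.~\eqref{eq:subgauss}, this gives $\av{(X-\av X_V)^2}\le CN\nu$. Splitting a general $O$ into Hermitian parts proves Eq.~\eqref{eq:eta}. Taking the supremum over $O$ also gives
\begin{equation}
\|\gamma-\gamma^V\|_1\le C(\nu/N)^{1/2},\label{eq:close}
\end{equation}
where $\gamma^V$ is the one-body density matrix of $\rho_V$.

We use two standard perturbation bounds~\cite{Bhatia}. The first is Lidskii's inequality $\sum_j|\gamma_j-\gamma_j'|\le\|\gamma-\gamma'\|_1$. For the second, let $P$ and $P'$ be rank-one projectors onto leading eigenvectors of $\gamma$ and $\gamma'$, and let $\gamma'$ have gap $\delta'>0$. Adding $\tr\gamma'(P'-P)\ge\delta'\|P-P'\|^2$ to $\tr\gamma(P-P')\ge0$ gives
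\begin{gather}
\|P-P'\|\le\|\gamma-\gamma'\|_1/\delta',\notag\\
0\le\gamma_0-\tr\gamma P'\le\|\gamma-\gamma'\|_1^2/\delta' .\label{eq:proj}
\end{gather}

\section{Interaction shift of the prepared condensate}
\label{app:shift}

The excited occupations of $\rho_V$ are independent geometric variables with means $\bar n_l=n_B(y(e_l-e_0))$, conditioned on their sum being at most $N$. Here $n_B(z)=(e^z-1)^{-1}$. We first evaluate $\bar N_V=\sum_{l\ge1}\bar n_l$.

Write $e_l=m_l+d_l$, where $m_l$ is the oscillator shell and $0\le d_l\le\kappa$. Let $\Pi_m$ project onto the shells up to $m\ge1$. Since $\Pi_m\le e^{1-h/m}$, Mehler's formula gives $\Pi_m(\bm r,\bm r)\le Cm$. By the variational principle for sums of eigenvalues,
\[
\sum_{m_l\le m}d_l\le\tr\Pi_mV\le Cm\int V=2\pi Cs^2\kappa m .
\]
Summation by parts then shows that $\sum_{l\ge1}d_l/m_l^2\le C$.

The shells with $m\le2\kappa_*+1$ contribute $O(1/y)$ to $\bar N_V$. In the others we expand $n_B$ about $ym_l$, using $|n_B'(z)|\le z^{-2}$ and $|n_B''(z)|\le Cz^{-3}$. The second-order terms and the terms linear in $d_l$ both sum to $O(1/y)$. The term linear in $e_0$ contains $y\sum_m(m+1)|n_B'(ym)|=y^{-1}\ln(1/y)+O(1/y)$. Therefore
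\begin{equation}
\bar N_V=\bar N_0+e_0\,y^{-1}\ln(1/y)+O(1/y),\label{eq:Nbar}
\end{equation}
where $\bar N_0=\zeta(2)/y^2+O(y^{-1}\ln(2/y))$ is the value for $V=0$.

In the condensed regime, Eqs.~\eqref{eq:Nbar} and~\eqref{eq:moments} show that $\gamma^V$ has one eigenvalue $f_V\ge f_*/2$. Its other eigenvalues are at most $\bar n_1/N\le CN^{-1/2}$. Equation~\eqref{eq:close} then gives $\delta\ge f_*/4$ for large $N_{\min}$.

Now take the limit of Eq.~\eqref{eq:shift}, in which $y=x$, and put $\ell=\ln(1/x)$. The unconditioned sum of the excited occupations has variance $O(\ell/x^2)$, and its mean lies at least $cN$ below $N$. By Chebyshev's inequality, the conditioning changes the mean by $O(\ell)$. The same is true for $V=0$, so
\begin{equation}
N(f_V-f_{\rm PO,free})=-e_0\ell/x+O(1/x).\label{eq:idealshift}
\end{equation}

It remains to compare $f_V$ with $\fpo$. Let $n_0$ count the particles in $\phi_V$. Equations~\eqref{eq:diag} and~\eqref{eq:moments} give $\Var n_0\le\sum_{l\ge1}\bar n_l(1+2\bar n_l)\le C\ell/x^2$. This bound persists when $\rho_V$ is tilted by $e^{tn_0}$ with $|t|\le xd/4$. Equation~\eqref{eq:entropy}, with $F=t(n_0-\av{n_0}_V)$ and $t=\pm x/\sqrt\ell$, then yields
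\[
|\av{n_0}-\av{n_0}_V|\le C\sqrt\ell/x .
\]
By Eqs.~\eqref{eq:close} and~\eqref{eq:proj}, $0\le N\fpo-\av{n_0}\le C/x$. Both errors are $o(\ell/x)$.

Finally, the kernel of $e^{-t(h+V+1)}$ is bounded by $1/(2\pi\sinh t)$. The excited orbitals therefore contribute at most $N^{-1}\sum_{m\ge1}1/(2\pi\sinh cmx)=O(\ell/Nx)$ to $\varrho_V$, uniformly in space. Since $f_V\to f$, every limit point of $\phi_V$ is a positive solution of the Hartree equation below Eq.~\eqref{eq:shift}. That solution is unique, because the Hartree energy is strictly convex in $\varphi^2$. Hence $e_0\to\mu$, and Eq.~\eqref{eq:idealshift} proves Eq.~\eqref{eq:shift}.

\section{Occupation dynamics during conversion}
\label{app:dyn}

The averages $M(O)$ obey a closed quadratic equation in the Heisenberg picture, as observed by Golse and Paul~\cite{GP}. We combine it with the Leibniz rule for the standard deviation~\cite{Rieffel},
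\begin{equation}
\sigma(XY)\le\|X\|\sigma(Y)+\|Y\|\sigma(X).\label{eq:leibniz}
\end{equation}
This rule follows by writing $XY-\av X\av Y=X(Y-\av Y)+\av Y(X-\av X)$. All expectations in this appendix refer to the initial stationary state.

Let $\mathcal U(u)$ be the propagator and define
\[
L_u(O)=\mathcal U(u)^\dagger M(e^{-iuh}Oe^{iuh})\,\mathcal U(u).
\]
Equation~\eqref{eq:Fourier} and $[M(O),M(O')]=M([O,O'])/N$ give $\dot L=g\,\mathcal B(L,L)$, understood in integrated form, where
\[
\mathcal B(L,L')(O)=\frac\kappa2\,\mathbb E\,\bigl\{L(\chi^u_{-k}),\,L'(i[\chi^u_k,O])\bigr\}.
\]
The braces denote the anticommutator, and $\chi_k^u=e^{iuh}\chi_ke^{-iuh}$ is unitary. Let $\mathcal C(L,L')(O)$ be the expectation of this expression with each product replaced by its covariance. Denote by $\|L\|$ and $\sigma(L)$ the suprema of $\|L(O)\|$ and $\sigma(L(O))$ over $\|O\|\le1$. For maps that preserve adjoints, Eq.~\eqref{eq:leibniz} and the Cauchy--Schwarz inequality give
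\begin{align}
\|\mathcal B(L,L')\|&\le2\kappa\|L\|\|L'\|,\notag\\
\sigma(\mathcal B(L,L'))&\le2\kappa\bigl[\|L\|\sigma(L')+\sigma(L)\|L'\|\bigr],\notag\\
|\mathcal C(L,L')(O)|&\le2\kappa\,\sigma(L)\sigma(L')\|O\| .\label{eq:bilinear}
\end{align}

Put $a(u)=2\kappa\int_0^ug$ and $b(u)=2\kappa\int_0^u|1-g|$. Since $\|L\|=1$, Gr\"onwall's inequality gives $\sigma(L)\le\eta e^{2a}$.

Let $L^{\rm st}$ be the corresponding map for $g\equiv1$. Stationarity gives $\sigma(L^{\rm st})=\eta$ at all times. The difference $D=L-L^{\rm st}$ satisfies
\[
\dot D=g\bigl[\mathcal B(D,L)+\mathcal B(L^{\rm st},D)\bigr]-(1-g)\mathcal B(L^{\rm st},L^{\rm st}).
\]
Consequently,
\begin{align*}
\|D\|&\le b+2\int\|D\|\,da,\\
\sigma(D)&\le2\eta b+2\int\bigl[\sigma(D)+\eta e^{2a}\|D\|\bigr]da .
\end{align*}
Because $b$ is nondecreasing, these inequalities integrate to
\begin{equation}
\|D\|\le be^{2a},\qquad\sigma(D)\le2\eta be^{4a}.\label{eq:Dbounds}
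\end{equation}

The interaction-picture density matrix is defined by $\tr\tilde\gamma O=\av{L(O)}$ and has the same spectrum as $\gamma(u)$. It obeys
\begin{equation}
\frac d{du}\tr\tilde\gamma O=g\tr\bigl(\tilde\gamma\,i[\tilde V,O]\bigr)+g\,\mathcal C(L,L)(O),\label{eq:gammadot}
\end{equation}
where $\tilde V=\kappa\,\mathbb E\av{L(\chi^u_{-k})}\chi^u_k$ is the Hartree potential. The function $\gamma_0(u)$ is Lipschitz. Wherever it is differentiable, its derivative equals $\tr\dot{\tilde\gamma}P$ for any leading rank-one projector $P$. Since $[\tilde\gamma,P]=0$, we obtain $\dot\gamma_0=g\,\mathcal C(L,L)(P)$.

For the stationary evolution, the same identity gives $\mathcal C(L^{\rm st},L^{\rm st})(P^{\rm st})=0$. We subtract this zero and use the fact that $\mathcal C$ vanishes on the identity:
\begin{align*}
\mathcal C(L,L)(P)={}&\bigl[\mathcal C(D,L)+\mathcal C(L^{\rm st},D)\bigr](P-\tfrac12)\\
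&+\mathcal C(L^{\rm st},L^{\rm st})(P-P^{\rm st}).
\end{align*}
Equation~\eqref{eq:proj} gives $\|P-P^{\rm st}\|\le\|D\|/\delta$, which requires only the initial gap. With Eqs.~\eqref{eq:bilinear} and~\eqref{eq:Dbounds},
\[
|\dot\gamma_0|\le2\kappa g\,\eta^2b\,\bigl(2e^{6a}+e^{2a}/\delta\bigr).
\]
Now $\int_0^\tau2\kappa gb\,du=2\kappa^2\cV_+$, $a\le2\kappa\bar u$, and $\delta\le1$. Equation~\eqref{eq:general} follows.

\section{Short-ramp coefficient}
\label{app:short}

\subsection{Expansion and sign}

Let $F(z)$ be the condensate fraction of the kicked state $e^{-izW}\rho\,e^{izW}$, and define $\Lambda=-F''(0)$. The leading eigenvalue is simple, so it is a smooth function of the state near $\rho$. Let $R(\rho')$ be its rate of change at $\rho'$ under the flow generated by $W$. The flow generated by $A$ leaves it unchanged. Hence $\dot\gamma_0=gR(\rho(u))$, and stationarity implies $R(\rho)=F'(0)=0$.

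The potential $W$ has bounded derivatives of all orders, and $\rho$ has finite moments of $A$ of all orders. The evolved state is therefore smooth in $\tau$ in trace norm. Using $[A,\rho]=-[W,\rho]$,
\[
\rho(u)=\rho+i[W,\rho]\int_0^u(1-g)\,du'+O(\tau^2).
\]
To this order, $\rho(u)$ is the kicked state with $z=-\int_0^u(1-g)\,du'$. Thus $R(\rho(u))=\Lambda\int_0^u(1-g)\,du'+O(\tau^2)$ and $\Delta\fpo=\Lambda\cV/2+O(\tau^3)$. Complex conjugation leaves $\rho$, $A$, and $W$ invariant and replaces $\tau$ by $-\tau$ in the propagator. It preserves the occupations, so the cubic term vanishes.

To evaluate $\Lambda$, write $\bm R=(\bm r_2,\dots,\bm r_N)$. Let $\varrho$ be the normalized density of $\rho$, set $\bar V=\kappa v*\varrho$, and define
\[
Y(\bm r,\bm R)=q\sum_{j\ge2}v(\bm r-\bm r_j)-\bar V(\bm r).
\]
A subscript $-$ denotes the value at $\bm r$ minus the value at $\bm r'$. Up to a one-body unitary, the kicked density matrix is
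\[
\gamma^z(\bm r,\bm r')=\int\rho(\bm r,\bm R;\bm r',\bm R)\,e^{-izY_-}\,d\bm R .
\]
Let $\phi>0$ be the leading eigenfunction of $\gamma$, let $P$ be its projector, and introduce the positive measure
\[
d\omega=\phi(\bm r)\phi(\bm r')\rho(\bm r,\bm R;\bm r',\bm R)\,d\bm r\,d\bm r'd\bm R .
\]
With $\gamma'=\partial_z\gamma^z|_0$, second-order perturbation theory gives
\begin{equation}
\Lambda=\int Y_-^2\,d\omega-2\av{\gamma'\phi,(\gamma_0-\gamma)^{-1}\gamma'\phi},\label{eq:Lambda}
\end{equation}
where $\gamma'\phi\perp\phi$ because $F'(0)=0$.

At fixed $(\bm r,\bm r')$, the ratio $\rho(\bm r,\bm R;\bm r',\bm R)/\gamma(\bm r,\bm r')$ is a strictly positive probability density in $\bm R$. Under this density, the variance $w(\bm r,\bm r')$ of $Y_-$ is positive for $\bm r\ne\bm r'$. Since $Y_-$ is bounded, $|\gamma^z|\le\gamma\,(1-z^2w/4)$ pointwise for small $z$. The top eigenvalue of a kernel does not exceed that of a pointwise majorant. First-order perturbation theory in $z^2$ then gives $\Lambda\ge\frac12\int w\,d\omega>0$, which completes the proof of Eq.~\eqref{eq:short}.

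\subsection{Lower bound from the center of mass}

The upper bound in Eq.~\eqref{eq:twosided} follows from Eq.~\eqref{eq:main} as $\tau\to0$. For the lower bound, Eq.~\eqref{eq:gammadot} at $u=0$ and Eq.~\eqref{eq:bilinear} give
\begin{equation}
|\av{[Y,O_1]}|=|\mathcal C(M,M)(O)|\le2\kappa\eta^2\|O\|.\label{eq:Ycomm}
\end{equation}
In particular $\|\gamma'\|\le2\kappa\eta^2$, so the last term of Eq.~\eqref{eq:Lambda} is $O(\kappa^2\nu^2/N^2)$. In the condensed regime $\nu/N\le CN^{-1/2}$. It therefore suffices to show that $\int Y_-^2\,d\omega\ge c\kappa^2\nu/N$.

Let $\partial$ be the derivative along one Cartesian axis, and let $\mathcal X$ be the sum of the particle coordinates along it. Let $\bar{\mathcal X}$ be the mean of its values at $(\bm r,\bm R)$ and $(\bm r',\bm R)$. The center of mass separates as a thermal oscillator~\cite{Dobson}, so $\mathcal X$ is Gaussian with variance $N\nu/2$. By Mehler's formula, the kernel of $\rho$ is $e^{-\bar{\mathcal X}^2/N\nu}$ times a translation-invariant factor. If $\mathcal T$ is the derivative under a common translation of all arguments, then $\bar{\mathcal X}\rho=-(\nu/2)\mathcal T\rho$.

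Put $\xi=\partial\bar V$, so that $\mathcal TY=-\xi$. Integration by parts gives
\begin{align}
I&\equiv\int\bar{\mathcal X}\,Y_-\xi_-\,d\omega\notag\\
&=\frac\nu2\Bigl[-\int\xi_-^2\,d\omega+\av{[Y,O'_1]}\Bigr],\label{eq:I}
\end{align}
where $O'=[\partial,[\xi,P]]$ has norm at most $C\kappa(1+\|\nabla\phi\|)$. The energy bound~\eqref{eq:G0}, which holds for all $\kappa>0$, gives $\gamma_0\|\nabla\phi\|^2\le C\epsilon\le C\nu$. By Eq.~\eqref{eq:Ycomm}, the second term in the bracket is $O(\kappa^2\nu^{3/2}/N)=O(\kappa^2N^{-1/4})$.

Since $\xi$ is odd and $\phi$ is even,
\[
\int\xi_-^2\,d\omega=2\av{\xi\phi,(\gamma_0-\gamma)\xi\phi}\ge2\delta\|\xi\phi\|^2 .
\]
We claim that $\|\xi\phi\|\ge c\kappa$ for large $N_{\min}$. Otherwise $\|\xi\phi\|/\kappa\to0$ along a sequence with $N\to\infty$. By Eqs.~\eqref{eq:close} and~\eqref{eq:proj} and the compactness of the set of $\phi_V$, a subsequence has $\phi\to\phi_\infty>0$ in $L^2$. Along a further subsequence, $\varrho$ converges vaguely to a finite measure $\varrho_\infty\ge c\phi_\infty^2$. Then $\xi/\kappa\to\partial(v*\varrho_\infty)$ pointwise and boundedly, and this limit must vanish. That is impossible, because $v*\varrho_\infty$ is positive and integrable on the plane.

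Equation~\eqref{eq:I} now gives $|I|\ge c\kappa^2\nu$. On the other hand, $|\xi_-|\le C\kappa$ and
\[
\int\bar{\mathcal X}^2d\omega\le\operatorname{Re}\av{\mathcal X^2P_1}\le\av{\mathcal X^4}^{1/2}=\tfrac{\sqrt3}2N\nu .
\]
The Cauchy--Schwarz inequality yields $I^2\le C\kappa^2N\nu\int Y_-^2\,d\omega$, which is the required bound.

\section{Energy estimates at strong collective coupling}
\label{app:strong}

As in the modulated-energy method~\cite{Serfaty}, we measure the energy relative to a classical equilibrium. In this appendix, constants depend only on $s$. We write $K=\sum_ip_i^2/2$, $U=\sum_ir_i^2/2$, and $W_+=W+\kappa/2\ge0$.

\subsection{Potential felt by one particle}

For a positive measure $m$ of mass $|m|$, let
\[
\mathcal E(m)=\int\frac{r^2}2\,dm+\frac q2\iint v(\bm r-\bm r')\,dm\,dm' .
\]
The infimum $E(\mathcal N)$ at mass $\mathcal N$ is convex, since $v$ is positive definite. Let $\mu_c\ge0$ be a subgradient at $\mathcal N=N$, and write $E=E(N)$. Then
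\begin{equation}
\mathcal E(m)-\mu_c|m|\ge E-\mu_cN\quad\text{for all }m\ge0.\label{eq:subgrad}
\end{equation}
A Gaussian trial measure gives $E\le Ns\sqrt\kappa$. Since $E(tN)\le t^2E$ for $t\ge1$, we also have $\mu_c\le2s\sqrt\kappa$.

For $m=\sum_i\delta_{\bm r_i}$, the excess potential energy is
\[
\Xi=\mathcal E(m)-E=U+W_+-E\ge0 .
\]
Deleting the particles with $r_i^2/2>\mu_c$ and using Eq.~\eqref{eq:subgrad} gives
\begin{equation}
\Xi\ge\sum_i(r_i^2/2-\mu_c)_+ .\label{eq:confine}
\end{equation}

Next define $V_i=q\sum_jv(\bm r_i-\bm r_j)$, including $j=i$, together with $\Phi_i=r_i^2/2+V_i$ and $\theta_i=1-\mu_c/\Phi_i$. Replacing $m$ by the positive measure $\sum_i(1-\theta_i)\delta_{\bm r_i}$ changes the left side of Eq.~\eqref{eq:subgrad} by
\[
-\sum_i\theta_i^2\Phi_i+\frac q2\sum_{i,j}\theta_i\theta_jv(\bm r_i-\bm r_j)\le-\frac12\sum_i\theta_i^2\Phi_i ,
\]
where we used $2\theta_i\theta_j\le\theta_i^2+\theta_j^2$. It follows that
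\begin{equation}
\sum_i\frac{(\Phi_i-\mu_c)^2}{\Phi_i}\le2\Xi .\label{eq:screen}
\end{equation}

Let $Y_i=V_i-(\mu_c-r_i^2/2)_+$. If $r_i^2/2\le\mu_c$, then $Y_i=\Phi_i-\mu_c$ and $\Phi_i\le\mu_c+V_i$. Otherwise $Y_i=V_i\le\Phi_i-\mu_c$, and $z^2/(z+\mu_c)$ increases with $z\ge0$. In both cases, $Y_i^2/(\mu_c+V_i)$ is at most the $i$th term of Eq.~\eqref{eq:screen}.

To bound $V_i$, tile the plane with squares of side $s$, and let $n$ be the largest number of particles in one square. Then $V_i\le Cqn$ for every $i$, while each particle in a fullest square has $\Phi_i\ge qn/e$. If $qn\ge2e\mu_c$, Eq.~\eqref{eq:screen} gives $qn^2\le8e\Xi$. In either case $V_i\le C(\mu_c+\sqrt{q\Xi})$, and hence
\begin{equation}
\sum_iY_i^2\le C\,\Xi\,\bigl(\sqrt\kappa+\sqrt{q\Xi}\bigr).\label{eq:Ybound}
\end{equation}

For any one-body operator, $[W,O_1]=[V_1,O_1]$. Thus $\gamma$ evolves unitarily under $h+g(\mu_c-r^2/2)_+$, apart from a source whose pairing with $O$ is $g\av{i[Y_1,O_1]}_u$. Here $\av\cdot_u$ refers to the state at time $u$. Duhamel's formula and Lidskii's inequality give
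\begin{equation}
\sum_j|\Delta\gamma_j|\le2\int_0^\tau g\,\av{Y_1^2}_u^{1/2}\,du .\label{eq:source}
\end{equation}

\subsection{Initial energy}

Let $G(u)=K+g(u)\Xi$. Take a product trial state whose density is a near-minimizer of $\mathcal E$ convolved with the oscillator ground-state density. Its kinetic energy is at most $N/2$, by convexity. The convolution adds $N/2$ to the trap energy and does not increase the interaction energy. The lowest eigenvalue of $G(0)$ is therefore at most $N+\kappa/2$.

By Eq.~\eqref{eq:confine}, $Z(t)=\tr e^{-tG(0)}$ is bounded by the unit-fugacity grand partition function of the one-body operator $p^2/2+(r^2/2-\mu_c)_+$. By the Golden--Thompson inequality, the heat trace of that operator is at most $\mu_c/t+1/t^2$. Hence $\ln Z(t)\le\zeta(2)\mu_c/t+\zeta(3)/t^2$. It follows that $\av{e^{xG(0)/2}}_0=Z(x/2)/Z(x)\le e^{\mathcal L}$, with
\[
\mathcal L=x(N+\kappa/2)+2\zeta(2)\mu_c/x+4\zeta(3)/x^2 .
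\]
The probability that $xG(0)/2$ exceeds $\mathcal L+t$ is then at most $e^{-t}$, so
\begin{equation}
\av{G(0)^2}_0^{1/2}\le2(\mathcal L+\sqrt2)/x\le CN\epsilon .\label{eq:G0}
\end{equation}

\subsection{Energy during the ramp}

A multiplication operator $F\ge0$ satisfies
\[
\{K,F\}=\sum_i\bm p_i\cdot F\bm p_i-\tfrac12\nabla^2F\ge-\tfrac12\nabla^2F,
\]
where $\nabla^2$ acts on all $2N$ coordinates. We have $\nabla^2U=2N$. Because $-\nabla^2v$ is positive definite,
\[
\nabla^2W_+=q\sum_{i\ne j}(\nabla^2v)(\bm r_i-\bm r_j)\le2\kappa/s^2 .
\]
With $b_0=N+\kappa/s^2$, these facts give
\[
\{K,U\}\ge-N,\quad\{K,W_+\}\ge-\frac\kappa{s^2},\quad\{K,\Xi\}\ge-b_0 .
\]
Define $\Theta(u)^2=\av{G^2}_u+gb_0$. Then
\begin{equation}
\av{K^2}_u+g^2\av{\Xi^2}_u\le\Theta^2,\qquad\Theta(0)\le CN\epsilon .\label{eq:Theta}
\end{equation}

We first control the trap energy. Up to a constant, the Hamiltonian is $H_+=K+U+gW_+$. Since $\dot g\le0$ and $\{H_+,W_+\}\ge-\kappa/s^2$, the quantity $\av{H_+^2}_u+g\kappa/s^2$ is nonincreasing. Also $U^2\le H_+^2+N+g\kappa/s^2$ and $H_+(0)=G(0)+E$. Therefore
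\begin{equation}
\av{U^2}_u^{1/2}\le\Theta(0)+E .\label{eq:Ubound}
\end{equation}

Up to another constant, the Hamiltonian is also $G+(1-g)U$. Using $\{G,\Xi\}\ge-b_0$ and $\dot g\le0$, we find
\[
\frac{d\Theta^2}{du}\le2\,\Theta\,\av{J^2}_u^{1/2},\qquad J=i[K,U].
\]
In the $2N$ coordinates, $J=-i(\bm r\cdot\nabla+N)$. For a normalized wave function $\Psi$ and $N\ge2$,
\begin{align*}
\|J\Psi\|^2&=\|\bm r\cdot\nabla\Psi\|^2-N^2\\
&\le2\av{\{K,U\}}+2N-N^2\le4\|K\Psi\|\,\|U\Psi\| .
\end{align*}
The corresponding bound for mixed states follows from the Cauchy--Schwarz inequality. With Eqs.~\eqref{eq:Theta} and~\eqref{eq:Ubound}, we obtain $d\sqrt\Theta/du\le[\Theta(0)+E]^{1/2}$.

Suppose that $\kappa\ge1$ and $\tau\kappa^{1/4}\le1$. Since $E\le Ns\sqrt\kappa$, integration gives $\Theta(u)\le CN\epsilon$ throughout the ramp. Equations~\eqref{eq:Ybound} and~\eqref{eq:Theta}, permutation symmetry, and $g\le1$ then imply
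\[
g^2\av{Y_1^2}_u\le\frac CN\bigl(\sqrt\kappa\,\Theta+\sqrt q\,\Theta^{3/2}\bigr)\le C\sqrt\kappa\,\epsilon^{3/2}.
\]
Substitution in Eq.~\eqref{eq:source} proves Eq.~\eqref{eq:strong}. If $\tau\kappa^{1/4}>1$, that equation holds with any $C_s\ge2$, because its left side never exceeds $2$.

\begin{thebibliography}{99}
\bibitem{Polkovnikov} A. Polkovnikov, K. Sengupta, A. Silva, and M. Vengalattore, Colloquium: Nonequilibrium dynamics of closed interacting quantum systems, Rev. Mod. Phys. \textbf{83}, 863 (2011).
\bibitem{Klaers} J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Bose--Einstein condensation of photons in an optical microcavity, Nature \textbf{468}, 545 (2010).
\bibitem{Carusotto} I. Carusotto and C. Ciuti, Quantum fluids of light, Rev. Mod. Phys. \textbf{85}, 299 (2013).
\bibitem{FL2000} M. Fleischhauer and M. D. Lukin, Dark-state polaritons in electromagnetically induced transparency, Phys. Rev. Lett. \textbf{84}, 5094 (2000).
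\bibitem{FOU2008} M. Fleischhauer, J. Otterbach, and R. G. Unanyan, Bose--Einstein condensation of stationary-light polaritons, Phys. Rev. Lett. \textbf{101}, 163601 (2008).
\bibitem{Source} G. D. de Moraes Neto, M. A. de Ponte, N. G. de Almeida, and M. H. Y. Moussa, Coherent conversion of an interacting dark-state-polariton condensate into a photonic Bose--Einstein condensate, arXiv:2611.11180.
\bibitem{Natu} S. S. Natu and E. J. Mueller, Dynamics of correlations in a dilute Bose gas following an interaction quench, arXiv:1207.4509.
\bibitem{DS} A. Deuchert and R. Seiringer, Semiclassical approximation and critical temperature shift for weakly interacting trapped bosons, arXiv:2009.00992.
\bibitem{DNN} A. Deuchert, P. T. Nam, and M. Napi\'orkowski, The Gibbs state of the mean-field Bose gas, arXiv:2501.19396.
\bibitem{CDS} M. Caporaletti, A. Deuchert, and B. Schlein, Dynamics of mean-field bosons at positive temperature, arXiv:2203.17204.
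\bibitem{DG} D. Dimonte and E. L. Giacomelli, On Bose--Einstein condensates in the Thomas--Fermi regime, arXiv:2112.02343.
\bibitem{Kronke} S. Kr\"onke and P. Schmelcher, The BBGKY hierarchy for ultracold bosonic systems, arXiv:1712.00819.
\bibitem{PO} O. Penrose and L. Onsager, Bose--Einstein condensation and liquid helium, Phys. Rev. \textbf{104}, 576 (1956).
\bibitem{GPS} S. Giorgini, L. P. Pitaevskii, and S. Stringari, Condensate fraction and critical temperature of a trapped interacting Bose gas, Phys. Rev. A \textbf{54}, R4633 (1996).
\bibitem{Dobson} J. F. Dobson, Harmonic-potential theorem: Implications for approximate many-body theories, Phys. Rev. Lett. \textbf{73}, 2244 (1994).
\bibitem{Seiringer} R. Seiringer, The excitation spectrum for weakly interacting bosons, Commun. Math. Phys. \textbf{306}, 565 (2011).
\bibitem{LNR} M. Lewin, P. T. Nam, and N. Rougerie, Classical field theory limit of many-body quantum Gibbs states in 2D and 3D, Invent. Math. \textbf{224}, 315 (2021).
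\bibitem{Suto} A. S\"ut\H{o}, Correlation inequalities for noninteracting Bose gases, J. Phys. A \textbf{37}, 615 (2004); arXiv:math-ph/0309003.
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997).
\bibitem{GP} F. Golse and T. Paul, Empirical measures and quantum mechanics: Application to the mean-field limit, arXiv:1711.08350.
\bibitem{Rieffel} M. A. Rieffel, Standard deviation is a strongly Leibniz seminorm, New York J. Math. \textbf{20}, 35 (2014).
\bibitem{Serfaty} S. Serfaty, Mean field limit for Coulomb-type flows, Duke Math. J. \textbf{169}, 2887 (2020).
\end{thebibliography}
\end{document}
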